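\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}

\begin{document}
\title{Classical Quantum Channels with an Informed Jammer:
List Decoding and the Optimal Key Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study arbitrarily varying classical-quantum channels whose jammer sees the
codeword. Boche, Cai and Cai found the random correlated capacity $C$ of these
channels. For length $n$ and error $\lambda$, their codes use a secret key with
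$O(n^2/\lambda^3)$ values. We prove that every rate below $C$ is achieved
without a key by list codes of constant list size, even if the jammer's inputs
are entangled and of infinite dimension. This reduces the key size to
$O(n/\lambda^2)$. Conversely, every rate above the deterministic capacity
requires key size $\Omega(n/\lambda)$. Hence the capacity with $K_n$ keys is $C$
if $K_n/n\to\infty$, and is the deterministic capacity otherwise. At rates above
a Lov\'asz-type bound we show that $n/\lambda^2$ is optimal up to a factor
$\log(1/\lambda)$. An example shows that this fails without a condition on the
rate.
\end{abstract}

\section{Introduction}

A jammer can change the noise on a channel from one use to the next. The
arbitrarily varying channel of Blackwell, Breiman and Thomasian \cite{BBT}
describes such an attack, and the standard defence is a secret key shared by
sender and receiver. Since the key has to be distributed in advance, one wants
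to know how small it can be. Throughout, the \emph{key size} is the number of
values of the key, $n$ is the block length and $\lambda$ is the error
probability.

For a jammer who does not see the codeword, Ahlswede \cite{A78} showed that key
size $n^2$ suffices. The classical-quantum version of this model was treated by
Ahlswede and Blinovsky \cite{AB}. For fixed error, Boche and N\"otzel \cite{BN}
obtained a key size that does not grow with $n$. Jammers with entangled quantum
inputs, again without access to the codeword, were studied in \cite{BDNW} and,
in infinite dimension, in \cite{CYB}.

A jammer who sees the codeword is much stronger. Determining the deterministic
capacity $C_d$ then includes Shannon's zero-error problem \cite{A70}. For
classical channels the random correlated capacity is reached in two steps. One
takes a list code of constant list size \cite{A93} and uses the key to select
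the right entry of the list. Langberg \cite{Lan} did this for bit flips and
showed that $\Theta(\log n)$ key bits are needed. Sarwate and Gastpar \cite{SG}
treated general channels, with key size of order $n^2/\lambda^2$ up to
logarithms. Bhattacharya, Budkuley and Jaggi \cite{BBJ} identified $\log n$ bits
as the threshold for classical channels whose output is determined by input and
state.

Boche, Cai and Cai \cite{BCC} found the random correlated capacity $C$ of
classical-quantum channels with such a jammer; see \cite{BCC2} for correlation
as a resource. They noted that list decoding was an open problem in the quantum
case, and gave a different construction with key size $O(n^2/\lambda^3)$. We
know of no better bound for these channels. The work on list decoding of
classical-quantum channels that we know of concerns channels without a jammer
\cite{H06,DGL}. Dalai, Girardi and Lami \cite{DGL} show that for zero error the
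classical theory does not carry over.

In this paper we solve the list decoding problem and determine how the key size
must grow with $n$. All results allow a jammer with entangled inputs of any
dimension. The main new tool is Lemma \ref{lem:list}, which builds one
projective list measurement from a random family of non-commuting tests.
Section \ref{PF} describes the model and Section \ref{MR} states the results.
The list decoding theorem is proved in Section \ref{P1}, the upper bound on the
key size in Section \ref{P2}, and the lower bounds in Section \ref{P3}. Section
\ref{P4} shows that the general lower bound has the best possible exponent in
$\lambda$.

\section{Problem Formulation}\label{PF}

\noindent\textbf{\textit{A: Basic notations}}

We write $\log$ for the binary and $\ln$ for the natural logarithm, and
$[N]=\{1,\dots,N\}$. The input alphabet $\X$ is finite, and the output space
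$\mathcal H$ has finite dimension $d\ge2$. The identity operator is $\I$, the
operator norm is $\|\cdot\|$, and the Hilbert--Schmidt norm is $\|\cdot\|_2$.
For Hermitian $A$, the spectral projection onto the eigenvalues larger than
$\theta$ is $\{A>\theta\}$. For a distribution $P$ and states $\rho(x)$ with
average $\bar\rho$, the Holevo quantity is
\[
\chi(P,\rho(\cdot))=\sum_xP(x)\tr\rho(x)\big(\log\rho(x)-\log\bar\rho\big).
\]

\noindent\textbf{\textit{B: Code definitions}}

\begin{definition}
An arbitrarily varying classical-quantum channel (AVCQC) $\W$ is a family of
quantum channels $\mathcal N_x$, $x\in\X$, from a Hilbert space $\mathcal E$ of
any dimension to $\mathcal H$. For $\x\in\X^n$, let $\W_\x$ be the closure of
the set of states
$(\mathcal N_{x_1}\otimes\dots\otimes\mathcal N_{x_n})(\sigma)$, where $\sigma$
is any state on $\mathcal E^{\otimes n}$. When $\x$ is sent, the jammer chooses
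the output in $\W_\x$.
\end{definition}

The model of \cite{BCC}, with outputs $\rho(x,s)$ and a finite state set, is the
case $\mathcal N_x(\sigma)=\sum_s\langle s|\sigma|s\rangle\rho(x,s)$.

The sets $\W_\x$ are compact and convex. Marginals and tensor products of
possible outputs are possible outputs. If $\x$ is cut into blocks
$\x_1,\dots,\x_m$ and $A_b\ge0$ acts on block $b$, then
\begin{equation}\label{mult}
\tr\rho(A_1\otimes\dots\otimes A_m)\le
\prod_{b=1}^m\max_{\rho'\in\W_{\x_b}}\tr\rho'A_b\qquad(\rho\in\W_\x).
\end{equation}
Indeed, each maximum is the norm of the image of $A_b$ under the adjoint
channel, and the norm is multiplicative on tensor products.

Suppose that $Z_b$ is Hermitian on block $b$, with $\|Z_b\|\le z$ and
$\tr\rho'Z_b\ge\mu_b$ for all $\rho'\in\W_{\x_b}$. Hoeffding's lemma gives
$\tr\rho'e^{-sZ_b}\le e^{-s\mu_b+s^2z^2/2}$ for $s>0$. By (\ref{mult}) and
Markov's inequality with $s=\gamma/z^2$, for $\gamma>0$ and $\rho\in\W_\x$,
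\begin{equation}\label{hoeff}
\tr\rho\Big\{\sum_bZ_b>\sum_b\mu_b-m\gamma\Big\}\ge1-e^{-m\gamma^2/(2z^2)}.
\end{equation}

\begin{definition}
A random correlated code $\Gamma$ with $M$ messages and key size $K$ consists of
codewords $\mathbf u(j,k)\in\X^n$ and measurements $\{\D(j,k):j\in[M]\}$, for
$k\in[K]$. Message and key are independent and uniform. The code is
deterministic if $K=1$.
\end{definition}

\textbf{\textit{Scenario 1.}} The jammer knows the code and the codeword. The
average error is
\[
p_a(\Gamma)=\frac1{MK}\sum_\x\max_{\rho\in\W_\x}
\sum_{(j,k):\,\mathbf u(j,k)=\x}\tr\rho(\I-\D(j,k)).
\]

\textbf{\textit{Scenario 2.}} The jammer also knows the message. The maximal
error is
\[
p_m(\Gamma)=\max_j\frac1K\sum_\x\max_{\rho\in\W_\x}
\sum_{k:\,\mathbf u(j,k)=\x}\tr\rho(\I-\D(j,k)).
\]

We have $p_a\le p_m$, and the other two criteria of \cite{BCC} lie between
these. We prove direct results for $p_m$ and converses for $p_a$, so all
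statements hold for each of the four criteria.

\begin{definition}
A list code of list size $L$ consists of codewords $\x(j)$, $j\in[N]$, and a
measurement $\{H_S:S\subseteq[N],\,|S|\le L\}$. Its error is
$\max_j\max_{\rho\in\W_{\x(j)}}\sum_{S\not\ni j}\tr\rho H_S$.
\end{definition}

\noindent\textbf{\textit{C: Capacity definitions and basic relations}}

Let $K^*(n,R,\lambda)$ be the least key size of a code of length $n$ with at
least $2^{nR}$ messages and error at most $\lambda$. Let $(K_n)$ be a sequence
of positive integers. The \emph{capacity with key budget $(K_n)$} is the
supremum of the rates $R$ such that, for every $\lambda>0$, we have
$K^*(n,R,\lambda)\le K_n$ for all large $n$. The deterministic capacity $C_d$ is
this capacity for $K_n=1$ and the criterion $p_m$. Put
\[
C=\max_P\ \min_{\rho(x)\in\W_x,\ x\in\X}\chi(P,\rho(\cdot)).
\]
For finite state sets this is the formula of \cite{BCC}.

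Call two letters $x,x'$ \emph{confusable} if $\W_x\cap\W_{x'}\ne\emptyset$. Let
$C_\vartheta$ be the infimum of $\log\mu$ over all $\mu$ for which there are
real unit vectors $c$ and $v_x$, $x\in\X$, with
\begin{equation}\label{theta}
\langle c,v_x\rangle\ge\mu^{-1/2},\qquad\langle v_x,v_{x'}\rangle\ge0,\qquad
\langle v_x,v_{x'}\rangle=0\ \text{ unless $x,x'$ are confusable.}
\end{equation}
This is the logarithm of Szegedy's variant \cite{Sze} of the Lov\'asz number
\cite{Lov}. If $\X$ splits into $\mu$ classes of pairwise confusable letters,
then $C_\vartheta\le\log\mu$, as one sees by giving each class its own basis
vector. We write $v_\x=v_{x_1}\otimes\dots\otimes v_{x_n}$. Note that
\begin{equation}\label{conf}
\langle v_\x,v_{\x'}\rangle\ne0\quad\Longrightarrow\quad
\W_\x\cap\W_{\x'}\neq\emptyset .
\end{equation}

The following facts are proved by standard arguments.

\begin{lemma}\label{lem:basic}
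(i) At any rate $R>C$ the error tends to one. This holds for every key size, and
for list codes of any fixed list size.

(ii) A deterministic code of length $n$ with $M$ messages and
$p_m\le\theta<1/2$ satisfies $\log M\le(nC_d+1)/(1-2\theta)$.

(iii) $C_d\le C_\vartheta$, and $C_d=0$ implies $C_\vartheta=0$.
\end{lemma}

\textit{Proof:} (i) The function $\chi$ is concave in $P$ and convex in
$\rho(\cdot)$. By the minimax theorem there are $\rho(x)\in\W_x$ with
$\max_P\chi(P,\rho(\cdot))=C$. Let the jammer produce these states letter by
letter. Each key then gives a code for a memoryless channel of capacity $C$. By
the strong converse \cite{ON,Win}, the best average success probability of such
codes at rate $R>C$ tends to zero. For a list code, choosing a random entry of
the list loses at most a factor $L$ in success probability.

(ii) Fix $\theta'\in(\theta,1/2)$. A greedy choice gives at least
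$M^m/(2^mM^{2\theta'm})$ words in $[M]^m$ at pairwise distance more than
$2\theta'm$. Send each symbol with the given code and decode the blocks
separately. By (\ref{mult}), the number $Y$ of wrong blocks satisfies
$\E e^{sY}\le(1-\theta+\theta e^s)^m$ for $s>0$. So $\Pr\{Y>\theta'm\}\to0$, and
nearest neighbour decoding succeeds otherwise. Padding covers the lengths not
divisible by $n$. Thus $nC_d\ge(1-2\theta')\log M-1$. Now let
$\theta'\to\theta$.

(iii) In a deterministic code with $p_m<1/2$, no two codewords have a common
output. By (\ref{conf}) their vectors $v_\x$ are orthonormal, so Bessel's
inequality for $c^{\otimes n}$ gives $M\le\mu^n$. Hence $C_d\le C_\vartheta$.

If $C_\vartheta>0$, some letters $x,x'$ are not confusable. There is then a
Hermitian $Z$ with $\tr\rho Z\ge1$ on $\W_x$ and $\tr\rho Z\le-1$ on $\W_{x'}$.
By (\ref{hoeff}), repeating the letter transmits one bit with arbitrarily small
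error (cf.\ \cite{KW}). Three such blocks give a code with $M=8$ and
$p_m\le1/4$, and (ii) gives $C_d>0$. \hfill$\square$

\section{Main Results}\label{MR}

\begin{theorem}\label{thm:list} (Direct Coding Theorem for List Codes)
Let $\W$ be an AVCQC, let $L\ge1$ be an integer, and let
\[
0\le R<C-\frac{\log d}{L+1}.
\]
There is an $\eta>0$ such that, for all large $n$, there is a list code of
length $n$ and list size $L$ with at least $2^{nR}$ codewords and error at most
$2^{-n\eta}$. Its measurement is projective.
\end{theorem}

Thus the list size $\lfloor\log d/(C-R)\rfloor$ suffices at any rate $R<C$.

\begin{example}
The term $\log d/(L+1)$ cannot be multiplied by a constant smaller than one,
even for classical channels. Let $\X=[N]$, and let the jammer output any
$(L+1)$-element subset that contains the input. Then $C=\log\frac N{L+1}$ and
$d=\binom N{L+1}$, so $\log d/(L+1)\le C+\log e$. Any $L+1$ codewords have a
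common output, so no positive rate is achievable with list size $L$. The claim
follows by letting $N\to\infty$.
\end{example}

\begin{theorem}\label{thm:key} (Direct Coding Theorem for Random Correlated
Codes) Let $0\le R<C$. There is an $\alpha>0$ such that, for all large $n$ and
all $\lambda\in[2^{-n\alpha},1]$,
\[
K^*(n,R,\lambda)\le\frac{50(\log d)^2}{C-R}\cdot\frac n{\lambda^2}.
\]
\end{theorem}

\begin{remark}
Theorems 1 and 3 and Remark 2 of \cite{BCC} give $an^2/\lambda^3$ for finite
state sets, with $a$ depending on the sizes of the input alphabet and of the
state set. Our constant depends on neither size, but it does depend on $C-R$.
\end{remark}

\begin{theorem}\label{thm:conv} (Converse Theorem for the Key Size)
Let $\Delta=R-C_d>0$. For all large $n$ and all $0<\lambda\le\Delta/(32R)$,
\begin{equation}\label{low1}
K^*(n,R,\lambda)\ge\frac{\Delta^2}{100R}\cdot\frac n\lambda .
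\end{equation}
If moreover $R>C_\vartheta$, then for all large $n$ and the same $\lambda$,
\begin{equation}\label{low2}
K^*(n,R,\lambda)\ge\frac{\Delta^2}{2200R}\cdot\frac n{\lambda^2\log(1/\lambda)} .
\end{equation}
\end{theorem}

\begin{example}
If $C_d=0$, then (\ref{low2}) applies at every positive rate, by Lemma
\ref{lem:basic}(iii). For instance, take three distinct pure qubit states
$\psi_x$, $x\in\mathbb Z_3$, and let the jammer choose between $\psi_x$ and
$\psi_{x+1}$ on input $x$. The sets $\W_x$ are the sides of a triangle. They
meet in pairs but have no common point, so $C_d=C_\vartheta=0<C$.

In Example 2 of \cite{BCC}, one letter is always received correctly and the
other three are pairwise confusable. There $C_d=C_\vartheta=1$ and
$C\ge\log\frac52$, so (\ref{low2}) again covers all rates between $C_d$ and $C$.
\end{example}

These examples suggest that (\ref{low2}) might hold at all rates above $C_d$. It
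does not, and the exponent of $\lambda$ in (\ref{low1}) is the best one valid
for all channels.

\begin{theorem}\label{thm:ex}
For every $a>0$ there are a finite classical arbitrarily varying channel, a rate
$R\in(C_d,C)$ and a sequence $\lambda_n$ tending to zero exponentially such that
$K^*(n,R,\lambda_n)\le\lambda_n^{-1-a}$ for all large $n$.
\end{theorem}

Theorems \ref{thm:key} and \ref{thm:conv} determine the capacity for every key
budget.

\begin{corollary}\label{cor}
For every AVCQC, in both scenarios and under both error criteria:

(i) The capacity with key budget $(K_n)$ equals $C$ if $K_n/n\to\infty$, and
equals $C_d$ otherwise.

(ii) If $C_d<R<C$ and $0<\lambda\le(R-C_d)/(32R)$ is fixed, then
$K^*(n,R,\lambda)=\Theta(n)$.

(iii) If $C_\vartheta<R<C$, then, uniformly for large $n$ and
$2^{-n\alpha}\le\lambda\le(R-C_d)/(32R)$,
\[
\log K^*(n,R,\lambda)=\log n+2\log\frac1\lambda+O\Big(\log\log\frac1\lambda\Big).
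\]
\end{corollary}

\textit{Proof:} If $K_n/n\to\infty$, apply Theorem \ref{thm:key} and Lemma
\ref{lem:basic}(i). Otherwise $K_n/n$ is bounded along a subsequence, and
(\ref{low1}) with small $\lambda$ excludes every $R>C_d$. Parts (ii) and (iii)
combine the two theorems. \hfill$\square$

So $\log n+\omega(1)$ secret bits give the full capacity, while $\log n+O(1)$
bits give no more than a deterministic code.

\begin{remark}
We do not remove the factor $\log(1/\lambda)$ in (\ref{low2}). The same factor
separates the known bounds on the logarithm of the number of nearly orthogonal
vectors \cite{Alon}. We also do not decide whether (\ref{low2}) holds near $C$
for every channel with $C_d<C$. As in \cite{BCC}, our codes have a uniform key
and no further randomness at the sender.
\end{remark}

\section{Proof of Theorem \ref{thm:list}}\label{P1}

A classical list decoder runs a test for each codeword and reports the tests
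that accept. Quantum tests do not commute, and one test may destroy the evidence
for another. We therefore build a single projective measurement by inserting the
codewords one at a time. An insertion only splits existing outcomes, so it never
harms an earlier codeword. The proof has four steps: we find the tests,
construct the measurement, bound its error, and choose the parameters.

\subsection{An Auxiliary Result}

The next lemma replaces the projections from \cite{BB,H09} that are used in
\cite{BCC}. We need an operator inequality, and we need to cover entangled
jammers.

\begin{lemma}\label{lem:test}
Let $0\le R'<C$. There is an $\eta_0>0$ such that, for all large $n$, there are
a random word $\mathbf X\in\X^n$ and operators $0\le T(\x)\le\I$ with
\[
\E\,T(\mathbf X)\le2^{-nR'}\I,\qquad\tr\rho(\I-T(\x))\le2^{-n\eta_0}
\]
for every value $\x$ of $\mathbf X$ and every $\rho\in\W_\x$.
\end{lemma}

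\textit{Proof:} Let $P$ attain the maximum in $C$, and discard the letters with
$P(x)=0$. Put $I_P=\min_{\rho(x)\in\W_x}\chi(P,\rho(\cdot))$.

We may assume that all states in the sets $\W_x$ are invertible, and use only
that $I_P>R'$. To see this, follow each $\mathcal N_x$ by a weak depolarizing
channel. By uniform continuity of $\chi$, we still have $I_P>R'$. Tests for the
new channel are carried back by the adjoint of the depolarizing noise. This map
is positive and unital, so it preserves all the stated properties.

Let $\rho_*(\cdot)$ attain $I_P$, let $\bar\rho=\sum_xP(x)\rho_*(x)$, and put
$I_x=\tr\rho_*(x)(\log\rho_*(x)-\log\bar\rho)$. Move $\rho_*(x)$ towards
$\rho\in\W_x$. The derivative of $\chi$ is
$P(x)\tr(\rho-\rho_*(x))(\log\rho_*(x)-\log\bar\rho)$, and it is nonnegative by
minimality. Hence
\begin{equation}\label{opt}
\tr\rho\big(\log\rho_*(x)-\log\bar\rho\big)\ge I_x\qquad(\rho\in\W_x).
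\end{equation}

Put $\gamma=(I_P-R')/4$ and fix $r$ with $d\log(r+1)\le r\gamma$. Let
$\mathcal P$ be the pinching onto the eigenspaces of $\bar\rho^{\otimes r}$.
There are at most $(r+1)^d$ eigenspaces, so the pinching inequality \cite{H02}
gives $\mathcal P(A)\ge(r+1)^{-d}A$ for $A\ge0$. For $\mathbf a\in\X^r$ define
\[
Z(\mathbf a)=\log\mathcal P\big(\rho_*(a_1)\otimes\dots\otimes\rho_*(a_r)\big)
-\log\bar\rho^{\otimes r}.
\]
The two terms commute, so
\begin{equation}\label{norm}
\sum_{\mathbf a}P^r(\mathbf a)2^{Z(\mathbf a)}
=\mathcal P(\bar\rho^{\otimes r})(\bar\rho^{\otimes r})^{-1}=\I .
\end{equation}
The logarithm is operator monotone. Applying (\ref{opt}) to the one-letter
marginals, we get
\begin{equation}\label{mean}
\tr\rho Z(\mathbf a)\ge\sum_{t=1}^rI_{a_t}-r\gamma\qquad(\rho\in\W_{\mathbf a}).
\end{equation}

Cut $\x\in\X^n$ into $m=\lfloor n/r\rfloor$ blocks $\x_b$ of length $r$, ignore
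the remaining letters, and let
\[
T(\x)=\Big\{\sum_{b=1}^mZ(\x_b)>nR'+1\Big\}.
\]
Then $T(\x)\le2^{-nR'-1}\bigotimes_b2^{Z(\x_b)}$. By (\ref{norm}), its average
under $P^n$ is at most $2^{-nR'-1}\I$.

Let $\mathbf X$ have the distribution $P^n$ conditioned on
$\sum_{t\le mr}I_{x_t}\ge mr(I_P-\gamma)$. For large $n$ this event has
probability at least $1/2$, which gives the first claim. On this event the lower
bounds (\ref{mean}) add up to at least $mr(R'+2\gamma)$, which exceeds
$nR'+1+mr\gamma$ for large $n$. The second claim now follows from (\ref{hoeff}).
\hfill$\square$

\subsection{Construction of the Measurement}

\begin{lemma}\label{lem:list}
Let $T_1,\dots,T_N$ be independent random operators on a space of dimension $D$,
each with finitely many values, such that $0\le T_j\le\I$ and
$\E T_j\le(p/N)\I$. Let $L\ge1$ be an integer and let $\theta>0$ satisfy
$D(p/\theta)^{L+1}\le1/4$. Put
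\[
\beta=\max\{\theta,p/\theta\},\qquad u=2+\ln(4DN^L).
\]
With probability at least $1/2$ there is a projective measurement
$\{H_S:S\subseteq[N],\,|S|\le L\}$ such that the projections
$F_j=\sum_{S\not\ni j}H_S$ satisfy
\begin{equation}\label{goal}
\|T_j^{1/2}F_jT_j^{1/2}\|\le(2u+1)^L\beta\qquad\text{for all }j\in[N].
\end{equation}
\end{lemma}

The proof occupies this subsection and the next. We define projective
measurements $\{H^j_S:S\subseteq[j]\}$ for $j=0,\dots,N$. Start with
$H^0_\emptyset=G_\emptyset=\I$. At step $j$, for each $S\subseteq[j-1]$, put
\[
G_{S\cup\{j\}}=\{H^{j-1}_ST_jH^{j-1}_S>\theta\},\qquad
H^j_{S\cup\{j\}}=G_{S\cup\{j\}},\qquad
H^j_S=H^{j-1}_S-G_{S\cup\{j\}}.
\]
Since $G_{S\cup\{j\}}\le H_S^{j-1}$, this splits each outcome into two
orthogonal parts. The final measurement is $H_S=H^N_S$.

Thus $G_S$ is the outcome $S$ at the moment of its creation, and $H^j_S\le G_S$.
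Say that $S'$ \emph{extends} $S$ if it arises from $S$ by adding zero or more
elements larger than $\max S$, where $\max\emptyset=0$. In that case
$G_{S'}\le G_S$.

The choice of the threshold gives, for $S\subseteq[j-1]$,
\begin{equation}\label{small}
\|T_j^{1/2}H^j_ST_j^{1/2}\|=\|H^j_ST_jH^j_S\|\le\theta .
\end{equation}
It also gives $G_{S\cup\{i\}}\le\theta^{-1}H^{i-1}_ST_iH^{i-1}_S$ for
$i>\max S$. As $H_S^{i-1}$ depends only on $T_1,\dots,T_{i-1}$, we obtain
\begin{equation}\label{cond}
\E\big[G_{S\cup\{i\}}\mid T_1,\dots,T_{i-1}\big]
\le\frac p{N\theta}H^{i-1}_S\le\frac p{N\theta}G_S .
\end{equation}
By induction, $\E\tr G_S\le D(p/(N\theta))^{|S|}$. Therefore
\[
\E\sum_{|S|=L+1}\tr G_S\le D(p/\theta)^{L+1}\le\frac14 .
\]
The sum is a nonnegative integer, so it vanishes with probability at least
$3/4$. In that event
\begin{equation}\label{depth}
G_S=0\qquad\text{whenever }|S|>L,
\end{equation}
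and all lists have at most $L$ entries.

\subsection{Error Analysis}

The steps after $j$ only split outcomes and add larger indices. Hence
$F_j=\sum_{S\subseteq[j-1]}H^j_S$. Each term satisfies (\ref{small}), but there
may be exponentially many terms. We add them along the tree of extensions and
lose a factor $2u+1$ on each level. The tool is the operator Chernoff bound of
Ahlswede and Winter \cite{AW}, in the following form, which is proved in the
Appendix.

\begin{lemma}\label{lem:ch}
Let $Y_i$ be a sequence of at most $N$ random operators in dimension $D$,
adapted to a filtration $(\mathcal F_i)$, with $0\le Y_i\le\I$ and
$\E[Y_i\mid\mathcal F_{i-1}]\le\I/N$. Then
$\Pr\{\|\sum_iY_i\|>u\}\le De^{2-u}$.
\end{lemma}

Put $b_\ell=(2u+1)^{L-\ell}\beta$ for $0\le\ell\le L$, and let
$\varphi(z)=z/(1+z)$. The function $\varphi$ is operator monotone on
$[0,\infty)$ and satisfies $\varphi(z)\le\min\{z,1\}$. Also
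$z\le2\varphi(z)$ for $0\le z\le1$.

For $j\in[N]$, $S\subseteq[j-1]$ with $|S|=\ell<L$, and $\max S<i<j$, define
\[
Y_{j,S,i}=\varphi\big(b_{\ell+1}^{-1}\,T_j^{1/2}G_{S\cup\{i\}}T_j^{1/2}\big).
\]
Fix $j$ and $S$, and let $\mathcal F_i$ be generated by $T_j,T_1,\dots,T_i$.
Then $Y_{j,S,i}$ is $\mathcal F_i$-measurable, and $T_i$ is independent of
$\mathcal F_{i-1}$. By (\ref{cond}) and $b_{\ell+1}\ge p/\theta$,
\[
\E[Y_{j,S,i}\mid\mathcal F_{i-1}]\le\frac p{N\theta b_{\ell+1}}\I\le\frac1N\I .
\]
There are at most $N^L$ pairs $(j,S)$. By Lemma \ref{lem:ch} and the choice of
$u$, with probability at least $3/4$,
\begin{equation}\label{sumY}
\Big\|\sum_{\max S<i<j}Y_{j,S,i}\Big\|\le u\qquad\text{for all these pairs.}
\end{equation}
So (\ref{depth}) and (\ref{sumY}) hold together with probability at least $1/2$.
Fix such a realization, and fix $j$.

For $S\subseteq[j-1]$ let
\[
W_S=T_j^{1/2}\Big(\sum_{S'\subseteq[j-1],\ S'\text{ extends }S}H^j_{S'}\Big)T_j^{1/2}.
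\]
The projections in this sum are mutually orthogonal and lie below $G_S$.
Grouping them by the smallest added element, we get
\begin{equation}\label{rec}
W_S\le T_j^{1/2}G_ST_j^{1/2},\qquad
W_S=T_j^{1/2}H^j_ST_j^{1/2}+\sum_{\max S<i<j}W_{S\cup\{i\}} .
\end{equation}

We prove $\|W_S\|\le b_{|S|}$ by downward induction on $|S|\le L$. If $|S|=L$,
the last sum vanishes by (\ref{depth}), and (\ref{small}) gives
$\|W_S\|\le\theta\le b_L$.

Let $|S|=\ell<L$. By the induction hypothesis,
$0\le W_{S\cup\{i\}}/b_{\ell+1}\le\I$. The properties of $\varphi$ and the first
part of (\ref{rec}) give
\[
W_{S\cup\{i\}}/b_{\ell+1}\le2\varphi\big(W_{S\cup\{i\}}/b_{\ell+1}\big)
\le2Y_{j,S,i}.
\]
Now (\ref{small}), (\ref{sumY}) and the second part of (\ref{rec}) yield
$\|W_S\|\le\theta+2ub_{\ell+1}\le b_\ell$.

Since $W_\emptyset=T_j^{1/2}F_jT_j^{1/2}$, this proves (\ref{goal}) and Lemma
\ref{lem:list}. \hfill$\square$

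\subsection{Choice of the Parameters}

By the hypothesis of Theorem \ref{thm:list}, there are $R'<C$ and $\eta_1>0$
with
\[
(L+1)(R'-R-\eta_1)>\log d .
\]
Let $N=\lceil2^{nR}\rceil$. Draw $\x(1),\dots,\x(N)$ as independent copies of
the word in Lemma \ref{lem:test}, and put $T_j=T(\x(j))$. For large $n$, Lemma
\ref{lem:list} applies with
\[
D=d^n,\qquad p=2^{1-n(R'-R)},\qquad\theta=2^{-n\eta_1}.
\]
Here $\beta$ is exponentially small, $u=O(n)$, and $L$ is constant. Fix a
realization that satisfies (\ref{goal}). For $\rho\in\W_{\x(j)}$,
\begin{align*}
\tr\rho F_j=\|F_j\rho^{1/2}\|_2^2
&\le2\|F_jT_j\rho^{1/2}\|_2^2+2\|(\I-T_j)\rho^{1/2}\|_2^2\\
&\le2\|T_j^{1/2}F_jT_j^{1/2}\|+2\tr\rho(\I-T_j)\\
&\le2(2u+1)^L\beta+2\cdot2^{-n\eta_0}.
\end{align*}
This is exponentially small, which proves Theorem \ref{thm:list}.
\hfill$\square$

\section{Proof of Theorem \ref{thm:key}}\label{P2}

We follow the classical method of \cite{Lan,SG} and attach an authentication tag
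to the message. Our measurement is projective, so at most $d^n$ lists can occur.
The tags have to work only for these lists.

Let $L=\lfloor\log d/(C-R)\rfloor$. Then $L\ge1$, because $C\le\log d$. Choose
$R_1$ with $R<R_1<C-\log d/(L+1)$. Take the code of Theorem \ref{thm:list} at
rate $R_1$, with error at most $2^{-n\eta}$. Put
\[
\alpha=\tfrac12\min\{\eta,R_1-R\},\quad M=\lceil2^{nR}\rceil,\quad
q=\lceil4L/\lambda\rceil,\quad t=\lceil12\lambda^{-1}\ln(2Ld^n)\rceil .
\]
For large $n$ we have $Mq\le2^{nR_1}$. Keep $Mq$ codewords and name them
$\x(j,a)$, with $j\in[M]$ and $a\in\mathbb Z_q$. Delete the others from the
lists.

Choose functions $h_1,\dots,h_t:[M]\to\mathbb Z_q$ independently and uniformly.
For a list $S$ with $H_S\ne0$ and an entry $(j,a)\in S$, call $\tau\in[t]$
\emph{bad} if some $(j',a')\in S$ with $j'\ne j$ satisfies
\[
a'-h_\tau(j')=a-h_\tau(j).
\]
Each $\tau$ is bad with probability at most $L/q\le\lambda/4$, independently of
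the others. We use the scalar Chernoff bound: a sum of independent binary
variables with mean at most $\mu$ reaches $2\mu$ with probability at most
$e^{-\mu/3}$. So the number of bad $\tau$ reaches $\lambda t/2$ with probability
at most $e^{-\lambda t/12}\le1/(2Ld^n)$. There are at most $Ld^n$ pairs of a
list and an entry. Hence we can fix the functions so that every such pair has at
most $\lambda t/2$ bad values.

The key is $(\tau,b)\in[t]\times\mathbb Z_q$, and message $j$ is sent as
$\x(j,h_\tau(j)+b)$. The receiver measures the list and keeps the entries
$(j',a')$ with $a'=h_\tau(j')+b$. If exactly one remains, he outputs its message.
Otherwise he outputs an arbitrary message.

Fix $j$. The tag $a=h_\tau(j)+b$ is uniform and independent of $\tau$. Revealing
$(j,a)$ to the jammer can only increase the error. Given $(j,a)$, the output
state and the measured list are then independent of $\tau$. An error requires
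that the list misses $(j,a)$ or that $\tau$ is bad. Thus, for large $n$,
\[
p_m\le2^{-n\eta}+\lambda/2\le\lambda .
\]
Finally, $q\le5L/\lambda$, and $t\le10n\lambda^{-1}\log d$ for large $n$. So the
key size $tq$ is at most $50Ln\lambda^{-2}\log d$, as required. \hfill$\square$

\section{Proof of Theorem \ref{thm:conv}}\label{P3}

Like the classical converses \cite{Lan,BBJ}, we look at the set of keys under
which a word is used. We show that the words sharing a few given keys already
form a deterministic code.

Let $\Gamma$ have $M\ge2^{nR}$ messages, key size $K$ and $p_a\le\lambda$. Put
$\theta=\Delta/(4R)$, so that $8\lambda\le\theta\le1/4$.

\subsection{A Regular Subcode}

Let $m(\x)$ be the number of pairs $(j,k)$ with $\mathbf u(j,k)=\x$. Let $E(\x)$
be the maximum belonging to $\x$ in the definition of $p_a$. Then
$\sum_\x m(\x)=MK$ and $\sum_\x E(\x)\le\lambda MK$. Call $\x$ \emph{good} if
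$m(\x)>0$ and $E(\x)\le2\lambda m(\x)$. The good words have total weight
$\sum m(\x)\ge MK/2$.

Let $\K(\x)$ be the set of keys that map exactly one message to $\x$, and call
this message $j(\x,k)$. A key that maps $s\ge2$ messages to $\x$ contributes at
least $s-1\ge s/2$ to $E(\x)$. So for good $\x$ we have
$m(\x)-|\K(\x)|\le2E(\x)\le m(\x)/2$. It follows that
\[
E(\x)\le4\lambda|\K(\x)|\quad\text{for good }\x,\qquad
\sum_{\x\text{ good}}|\K(\x)|\ge MK/4 .
\]

Words with $|\K(\x)|\le K|\X|^{-n}/8$ contribute at most $K/8$ to this sum. The
other good words fall into at most $\ell_n=\lceil n\log|\X|\rceil+3$ classes of
the form $2^{-\ell}K<|\K(\x)|\le2^{1-\ell}K$. One class $\B$ contributes at
least $MK/(8\ell_n)$.

Let $w$ be the least value of $|\K(\x)|$ on $\B$. All values on $\B$ are smaller
than $2w$. Shrink each $\K(\x)$, $\x\in\B$, to exactly $w$ keys, and put
$\delta=w/K$. Then
\begin{equation}\label{reg1}
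|\B|\,\delta\ge\frac{2^{nR}}{16\ell_n},
\end{equation}
and, for all $\x\in\B$ and $\rho\in\W_\x$,
\begin{equation}\label{reg2}
\sum_{k\in\K(\x)}\tr\rho\big(\I-\D(j(\x,k),k)\big)\le8\lambda w .
\end{equation}
For each $k$, distinct words $\x$ have distinct messages $j(\x,k)$.

\subsection{Extraction of a Deterministic Code}

Let $t=\lceil8\lambda w/\theta\rceil$, so that $1\le t\le w$. A random set of $t$
keys lies in a given $\K(\x)$ with probability
$\binom wt/\binom Kt\ge(\delta/e)^t$. Hence there is a set $\mathcal A$ of $t$
keys such that $\B'=\{\x\in\B:\mathcal A\subseteq\K(\x)\}$ has at least
$|\B|(\delta/e)^t$ elements.

Decode $\x\in\B'$ with the operator
\[
\frac1t\sum_{k\in\mathcal A}\D(j(\x,k),k).
\]
These operators sum to at most $\I$, so they can be completed to a measurement.
By (\ref{reg2}), the resulting deterministic code has
$p_m\le8\lambda w/t\le\theta$. Lemma \ref{lem:basic}(ii) gives
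\[
\log|\B'|\le\frac{2RC_d}{R+C_d}\,n+2\le n(R-\Delta/2)+2 .
\]
On the other hand, (\ref{reg1}) and $t-1\le8\lambda K\delta/\theta$ give
\[
\log|\B'|\ge nR-\log(16e\ell_n)-\frac{8\lambda K}\theta\,\delta\log\frac e\delta .
\]
Therefore, for all $n$ beyond a bound that does not depend on $\lambda$,
\begin{equation}\label{master}
\lambda K\,\delta\log\frac e\delta\ge\frac{\Delta^2}{66R}\,n .
\end{equation}
The function $\delta\log(e/\delta)$ increases on $(0,1]$ up to $\log e<1.5$.
This proves (\ref{low1}).

\subsection{Rates above $C_\vartheta$}

We now show that $\delta=O(\lambda)$. This is an analogue of the square root
bound for authentication codes \cite{GMS}.

Choose vectors as in (\ref{theta}) with $\log\mu<R$. Let $\x\neq\x'$ be words in
$\B$ with $\langle v_\x,v_{\x'}\rangle\ne0$. By (\ref{conf}) they have a common
output $\rho$. Under a key in $\K(\x)\cap\K(\x')$ they carry different messages,
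so their two error probabilities on $\rho$ add up to at least one. By
(\ref{reg2}),
\[
|\K(\x)\cap\K(\x')|\le16\lambda w .
\]

Put $y=\sum_{\x\in\B}v_\x$ and $y_k=\sum_{\x\in\B:\,k\in\K(\x)}v_\x$, so that
$\sum_ky_k=wy$. All inner products $\langle v_\x,v_{\x'}\rangle$ are
nonnegative. By the Cauchy--Schwarz inequality,
\[
\frac{w^2}K\|y\|^2\le\sum_k\|y_k\|^2
=\sum_{\x,\x'\in\B}|\K(\x)\cap\K(\x')|\,\langle v_\x,v_{\x'}\rangle
\le w|\B|+16\lambda w\|y\|^2 .
\]
Also $\|y\|\ge\langle c^{\otimes n},y\rangle\ge|\B|\mu^{-n/2}$. Together with
(\ref{reg1}), this gives
\[
\delta\le16\lambda+\frac{\mu^n}{|\B|}\le16\lambda+16\ell_n\mu^n2^{-nR}\,\delta .
\]
For large $n$ the last term is at most $\delta/2$. Hence
$\delta\le32\lambda\le1$, and $\delta\log(e/\delta)\le32\lambda\log(1/\lambda)$.
Inserting this into (\ref{master}) proves (\ref{low2}). \hfill$\square$

\section{Proof of Theorem \ref{thm:ex}}\label{P4}

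In our channel, confusable inputs are nearly antipodal binary strings, so one
randomly chosen bit almost always separates them. Similar graphs were used in
\cite{GH} to separate minrank from the vector chromatic number.

Fix an integer $g\ge3$ with $4/(g-2)\le a$, and let $\kappa=4^{-g}$. For a
multiple $m$ of $2\cdot4^g$, put
\[
r=\frac{(1-\kappa)m}2,\qquad V=\sum_{i\le r}\binom mi,\qquad\Lambda=m-\log V .
\]
Hoeffding's inequality gives $\Lambda\ge\kappa^2m/2$, so we can fix $m$ with
$\Lambda>6+\log(2m)$.

Let $\mathcal Z$ be the set of $z\in\mathbb F_2^m$ with Hamming weight $|z|>2r$.
The input is $(x,b)\in\mathbb F_2^m\times\mathbb F_2$. The jammer chooses
$z\in\mathcal Z$. The output is the unordered pair $\{x,x+z\}$ together with
$b$.

\subsection{The Deterministic Capacity}

We use the rank bound of Haemers \cite{Hae} and the argument of Croot, Lev and
Pach \cite{CLP}; compare the algebraic approach to Kleitman's theorem in
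\cite{HKP}.

Over $\mathbb F_2$, let $f(z)=\sum_{J\subseteq[m],\,|J|\le2r}\prod_{i\in J}z_i$.
Then $f(0)=1$, and $f(z)=2^{|z|}=0$ for $1\le|z|\le2r$. Each monomial of
$f(x+x')$ has degree at most $r$ in $x$ or in $x'$. So the matrix $(f(x+x'))$
has rank at most $2V$.

Let $A$ be the matrix on pairs of inputs with entries $f(x+x')$ if $b=b'$, and
zero otherwise. It has rank at most $4V$ and ones on the diagonal, and it
vanishes on pairs that are not confusable. The restriction of $A^{\otimes n}$ to
a deterministic code with $p_m<1/2$ is therefore an identity matrix. Hence
\[
C_d\le\log(4V)=m-\Lambda+2 .
\]

\subsection{Construction of the Code}

Let $Q=\lceil m2^\Lambda\rceil$. Then $Q$ random Hamming balls of radius $r$
miss a given point with probability at most $e^{-m}$. So some $Q$ such balls
cover $\mathbb F_2^m$. Colour each $x$ by the index in $\mathbb Z_Q$ of a ball
that contains it. For $z\in\mathcal Z$, the strings $x$ and $x+z$ have different
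colours.

A greedy choice gives a code in $\mathbb Z_Q^n$ with distance more than $n/2$
and at least $2^{-n}Q^{n/2}$ words. By averaging, it has a translate for which
the set $\B$ of words in $(\mathbb F_2^m)^n$ with colour sequence in that
translate has at least $2^{nR_1}$ elements. Here
\[
R_1=m-1-\tfrac12\log Q\ge m-1-\tfrac12\big(\Lambda+\log(2m)\big)
>m-\Lambda+2\ge C_d .
\]
Let $\x$ and $\x+\mathbf z$ be distinct words of $\B$ with
$\mathbf z\in(\mathcal Z\cup\{0\})^n$. Their colour sequences differ, so
$\mathbf z$ has more than $n/2$ nonzero entries.

Say that $\mathbf i\in[m]^n$ \emph{misses} $\mathbf z$ if, for every $l$, bit
$i_l$ of $z_l$ is zero. Let $\mathbf z\in(\mathcal Z\cup\{0\})^n$ have more than
$n/2$ nonzero entries. A uniform $\mathbf i$ misses it with probability at most
$\kappa^{n/2}=2^{-gn}$. Draw $t=3mn2^{gn}$ independent vectors
$\mathbf i^1,\dots,\mathbf i^t$. By the Chernoff bound, the fraction of them
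that miss $\mathbf z$ reaches $2^{1-gn}$ with probability at most $e^{-mn}$.
There are at most $2^{mn}$ choices of $\mathbf z$. So we can fix the vectors
such that this fraction is below $2^{1-gn}$ for every such $\mathbf z$.

The message set is $\B$, and the key is
$(\tau,\mathbf b')\in[t]\times\mathbb F_2^n$. For message $\x$, the $l$th input
is $(x_l,b_l)$, where $b_l$ is the sum of $b'_l$ and bit $i^\tau_l$ of $x_l$.
The receiver lists the at most $2^n$ words of $\B$ that fit the received pairs.
He keeps those that also fit the received bits.

The transmitted word is always kept. Another listed word $\x+\mathbf z$ is kept
only if $\mathbf i^\tau$ misses $\mathbf z$. The bits $b_l$ are uniform and
independent of $\tau$, so the list is independent of $\tau$. Therefore
\[
p_m\le2^n\cdot2^{1-gn}\le2^{-(g-2)n}=:\lambda_n .
\]
For large $n$, the key size is
\[
t2^n=3mn\,2^{(g+1)n}\le2^{(g+2)n}\le\lambda_n^{-1-a}.
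\]
Lemma \ref{lem:basic}(i) gives $R_1\le C$, so any $R\in(C_d,R_1)$ has the
required properties. \hfill$\square$

\appendices
\section{Proof of Lemma \ref{lem:ch}}

Put $A_i=\sum_{i'\le i}Y_{i'}$. Since $0\le Y_i\le\I$, we have
$e^{Y_i}\le\I+2Y_i$. The Golden--Thompson inequality gives
\[
\E\big[\tr e^{A_i}\mid\mathcal F_{i-1}\big]
\le\tr\big(e^{A_{i-1}}\,\E[e^{Y_i}\mid\mathcal F_{i-1}]\big)
\le(1+2/N)\tr e^{A_{i-1}} .
\]
After at most $N$ steps, $\E\tr e^{\sum_iY_i}\le De^2$. Since
$e^{\|\sum_iY_i\|}\le\tr e^{\sum_iY_i}$, Markov's inequality gives the claim.
\hfill$\square$

\end{document}
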